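\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\ucC}{\underline{\mathscr{C}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\comod}{\operatorname{comod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}

\begin{document}

\title[Coidempotent subcoalgebras: a short proof]{A short proof of the correspondence between coidempotent subcoalgebras and extensions of $2$-representations}
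\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Miemietz described the extensions of finitary $2$-representations of a weakly fiat $2$-category in terms of coidempotent subcoalgebras of coalgebra $1$-morphisms. We give a short direct proof of their theorem. Both directions follow by studying the kernel of one natural morphism, the coaction taken modulo the subcoalgebra. The proof needs no recollements, no classification of subcategories and no reconstruction theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Finitary $2$-categories were introduced by Mazorchuk and Miemietz in \cite{MM1}, and their finitary $2$-representations satisfy a weak Jordan--H\"older theorem \cite{MM5}. When the $2$-category $\cC$ is weakly fiat, its $2$-representations can be studied internally. Extending ideas of Ostrik \cite{Os}, the article \cite{MMMT} presents them as categories $\inj(C)$ of injective comodules, where $C$ is a coalgebra $1$-morphism in the injective abelianisation of $\cC$. By \cite{MMMZ}, the simple transitive ones come from cosimple coalgebras.

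Chan and Miemietz added extensions to this dictionary. Their main theorem \cite[Theorem 20]{CM}, which is Theorem \ref{thm-main} below, has two parts.
\begin{itemize}
\item Let $D\subseteq C$ be a coidempotent subcoalgebra, $I$ the injective hull of the comodule $C/D$, and $A$ the internal hom $[I,I]$. Then
$$0\longrightarrow\inj(A)\xrightarrow{-\square_AI}\inj(C)\xrightarrow{-\square_CD}\inj(D)\longrightarrow0$$
is a short exact sequence of $2$-representations.
\item For every short exact sequence $0\to\bfN\to\inj(C)\to\bfK\to0$, there is a unique maximal subcoalgebra $D$ such that $-\square_CD$ annihilates $\bfN$. It is coidempotent, and $\bfK$ is equivalent to $\inj(D)$.
\end{itemize}

The proof in \cite{CM}, which is the only one known to us, passes through the structure theory of the abelian category of comodules. It matches subcoalgebras with stable subcategories closed under subquotients, and coidempotent subcoalgebras with stable Serre subcategories. The first part is then obtained by building a recollement and restricting it to injective objects. For the second part, $D$ is reconstructed from $\bfK$ using \cite{MMMZ}, and its comodules are shown to be closed under extensions by an argument with injective presentations.

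We show that all these steps can be omitted. For any right subcomodule $D\subseteq C$ with quotient $J$, and any comodule $M$, consider the composite
$$\sigma_M\colon M\longrightarrow MC\longrightarrow MJ.$$
Then $D$ is a subcoalgebra exactly when $\sigma_D=0$. In that case $M\square_CD$ is the kernel of $\sigma_M$, and coidempotence means that $\sigma_J$ is monic. The key observation is that, if $J$ embeds into a comodule $I$, then the target of $\sigma_M$ embeds into $FI$ for some $F$ in $\cC$. Applied to injective $M$, this computes the kernel of $-\square_CD$. Applied to $M=D$, it shows that the common kernel of all morphisms from $C$ to objects of $\bfN$ is a subcoalgebra, and this is the subcoalgebra required in the second part.

Several ingredients are known, although we prove them here. Over a field, the relation between coidempotent subcoalgebras and torsion theories is due to N\u{a}st\u{a}sescu and Torrecillas \cite{NT}. Our $D$ is the torsion part of $C$, as in that theory and in the first step of \cite[Lemma 8]{CM}. It is dual to the trace ideal of a projective module, cf.\ \cite{APT}. The functor $-\square_CD$ was studied as a subfunctor of the identity in \cite[Section 3]{MMMZ}. The morphism $\sigma_M$ occurs in the proof of \cite[Lemma 13]{CM}, the vanishing of $J\square_CD$ and $I\square_CD$ in \cite[Lemma 11]{CM}, and the factorisation through the quotient by the torsion part in \cite[Lemma 1]{CM}. Lemma \ref{lem-ff} is the usual computation on cofree comodules, cf.\ \cite{Os} and \cite[Section 4]{MMMT}. Our contribution is the direct route through the observation above. Correspondences for arbitrary ideals of algebra objects, in other settings, can be found in \cite{St}, \cite{CSZ} and \cite[Section 5]{SY}; we do not use them.

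Section \ref{sec-rec} fixes the definitions. Section \ref{sec-prelim} treats the two cotensor functors. In Section \ref{sec-main}, we construct $D$ and prove the theorem, and afterwards deduce the recollement of \cite{CM}. Section \ref{sec-eg} contains two examples concerning the hypotheses. Results of \cite{CM} are numbered as in its first arXiv version.

\section{Recollections}\label{sec-rec}

Throughout, $\cC$ is a weakly fiat $2$-category over an algebraically closed field $\Bbbk$. For the basic terminology, see \cite[Section 2]{MMMT}.

\subsection{The injective abelianisation}

Let $\ucC$ be the injective abelianisation of $\cC$. We view $\V=\bigoplus_{\ti,\tj}\ucC(\ti,\tj)$ as a monoidal category with unit $\one=\bigoplus_\ti\one_\ti$. The product is composition of $1$-morphisms, non-composable ones having product zero. We write horizontal composition as juxtaposition, so that $Xf$ stands for $\id_X\circ_0f$, and vertical composition as $\circ$. The letters $F$ and $G$ are reserved for finite direct sums of $1$-morphisms of $\cC$. We use three properties of $\V$.
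\begin{enumerate}
\item[(V1)] It is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. Up to isomorphism, its injective objects are the objects $F$.
\item[(V2)] Its product is left exact in each variable.
\item[(V3)] Every $F$ has a right adjoint $F^*$, which is again a sum of $1$-morphisms of $\cC$.
\end{enumerate}
Here (V1) holds by construction \cite[Section 3]{MMMT}, and (V3) is part of the definition of weakly fiat. For (V2), see \cite[Subsection 3.1]{MMMZ}, where the argument only uses that the $1$-morphisms of $\cC$ have adjoints on both sides. In particular, products of monomorphisms are monic.

\subsection{Coalgebras, comodules and cotensor products}

A {\bf coalgebra $1$-morphism} is a coalgebra $(C,\mu,\varepsilon)$ in $\V$. A {\bf subcoalgebra} of $C$ is a coalgebra $D$ with a monic coalgebra morphism $\iota\colon D\to C$; it is in particular a right subcomodule of $C$.

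Let $\comod(C)$ be the category of right $C$-comodules $(M,\rho_M)$ in $\V$. We call its morphisms {\bf colinear} and write $\Hom_C$ for its morphism spaces. By (V2), it is abelian, with kernels and cokernels computed in $\V$, so its objects have finite length. For $X\in\V$, we always give $XM$ the coaction $X\rho_M$. This defines the action of $\cC$. It also makes $\rho_M\colon M\to MC$ colinear, as well as $fM$ for every morphism $f$ in $\V$. We have the usual bijections
\begin{align}
\Hom_C(M,XC)&\longrightarrow\Hom_\V(M,X),& f&\longmapsto X\varepsilon\circ f,\label{eq-cofree}\\
\Hom_C(FM,N)&\longrightarrow\Hom_C(M,F^*N),& f&\longmapsto F^*f\circ\eta M,\label{eq-adj}
\end{align}
where $\eta\colon\one\to F^*F$ is the unit of the adjunction.

By \eqref{eq-cofree}, each $FC$ is injective. A monomorphism $M\to F$ in $\V$ gives a colinear monomorphism $M\to MC\to FC$. Hence injective hulls exist, and the injective comodules are the direct summands of the comodules $FC$. They form a finitary $2$-representation $\inj(C)$.

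Let $B$ be another coalgebra, and $Y$ a $B$-$C$-bicomodule with left coaction $\lambda_Y$. The {\bf cotensor product} of a right $B$-comodule $Z$ with $Y$ is the $C$-comodule
$$Z\square_BY=\ker(\rho_ZY-Z\lambda_Y\colon ZY\to ZBY).$$
By (V2), we have $(XZ)\square_BY=X(Z\square_BY)$ inside $XZY$, so $-\square_BY$ is a morphism of $2$-representations. The coactions induce isomorphisms $Z\cong Z\square_BB$ and $Y\cong B\square_BY$, whose inverses are induced by the counit, cf.\ \cite[Subsection 3.3]{MMMZ}.

\subsection{Internal homs}

For $C$-comodules $Y$ and $M$, the functor $X\mapsto\Hom_C(M,XY)$ on $\V$ is left exact, hence representable by (V1). The representing object is the {\bf internal hom} $[Y,M]$. Thus, for $I\in\inj(C)$ and $A=[I,I]$, there is a colinear morphism $\lambda\colon I\to AI$ such that
\begin{equation}\label{eq-hom}
\Hom_\V(A,X)\longrightarrow\Hom_C(I,XI),\qquad u\longmapsto uI\circ\lambda,
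\end{equation}
is bijective for all $X\in\V$. The preimages of $A\lambda\circ\lambda$ and $\id_I$ are the comultiplication and counit of a coalgebra structure on $A$, and $\lambda$ makes $I$ an $A$-$C$-bicomodule, cf.\ \cite[Subsection 4.1]{MMMT}.

\subsection{Extensions of $2$-representations}

As in \cite{CM}, a sequence $0\to\bfN\xrightarrow{\Phi}\bfM\xrightarrow{\Psi}\bfK\to0$ of morphisms of finitary $2$-representations is {\bf short exact} if
\begin{itemize}
\item $\Phi$ is fully faithful;
\item $\Psi$ is full and dense;
\item $\Psi(f)=0$ holds exactly when $f$ factors through an object in the image of $\Phi$.
\end{itemize}
Any full and dense morphism $\Psi\colon\bfM\to\bfK$ induces a fully faithful and dense morphism $\bfM/\ker\Psi\to\bfK$, that is, an equivalence of $2$-representations.

\section{Preliminary results}\label{sec-prelim}

From here on, we fix a coalgebra $1$-morphism $C$.

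\subsection{The coaction modulo a subcomodule}

Let $\iota\colon D\to C$ be a right subcomodule, with cokernel $\pi\colon C\to J$. For $M\in\comod(C)$, put
$$\sigma_M=M\pi\circ\rho_M\colon M\to MJ,\qquad t(M)=t_D(M)=\ker\sigma_M.$$
The morphism $\sigma_M$ is colinear and natural in $M$, so $t$ is an additive subfunctor of the identity of $\comod(C)$. By (V2), the kernel of $M\pi$ is $MD$, so $t(M)=\rho_M^{-1}(MD)$.

\begin{lemma}\label{lem-t}
Let $M$ be a $C$-comodule.
\begin{enumerate}[$($i$)$]
\item We have $t(XM)=Xt(M)$ for $X\in\V$, and $t(L)=L\cap t(M)$ for every subcomodule $L\subseteq M$.
\item If $J$ embeds into a comodule $I$, then $t(M)$ is the kernel of a colinear morphism $M\to FI$, for some $F$.
\item The subcomodule $D$ is a subcoalgebra if and only if $t(D)=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sigma_{XM}=X\sigma_M$, and the restriction of $\sigma_M$ to $L$ is $\sigma_L$ followed by $LJ\to MJ$. Both claims now follow from (V2).

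(ii) Choose a monomorphism $M\to F$ in $\V$, and compose $\sigma_M$ with the colinear monomorphisms $MJ\to FJ\to FI$.

(iii) We have $\mu\circ\iota=\iota C\circ\rho_D$, and $\iota C$ is monic. So $\mu\circ\iota$ factors through $DD$ if and only if $\rho_D$ does, that is, if and only if $t(D)=D$. The factorisation and $\varepsilon\circ\iota$ then satisfy the coalgebra axioms, since these can be tested after composing with the monomorphisms $DDD\to CCC$ and $D\to C$.
\end{proof}

\subsection{Cotensoring with a subcoalgebra}

In this subsection, $D$ is a subcoalgebra.

\begin{lemma}\label{lem-cot}
Extending coactions along $\iota$ identifies $\comod(D)$ with the full subcategory of those $M\in\comod(C)$ for which $t(M)=M$. Moreover, $t(C)=D$, and $t\cong-\square_CD$ as morphisms of $2$-representations $\comod(C)\to\comod(D)$.
\end{lemma}

\begin{proof}
The equality $t(M)=M$ says that $\rho_M$ factors through $MD$. The comodule axioms over $D$, and $D$-colinearity of a morphism with target $M$, can be tested after composing with the monomorphisms $MDD\to MCC$ and $MD\to MC$. This proves the first claim. By Lemma \ref{lem-t}(i), $t$ takes values in this subcategory.

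We have $D=t(D)\subseteq t(C)$, and $t(C)\subseteq D$ because $\varepsilon J\circ\sigma_C=\pi$.

The morphism $MD\to MCD$ defining $M\square_CD$ is the restriction of the morphism $MC\to MCC$ defining $M\square_CC$. Hence $M\square_CD=MD\cap(M\square_CC)$ inside $MC$. The isomorphism $\rho_M\colon M\to M\square_CC$ therefore restricts to an isomorphism $t(M)\to M\square_CD$. It is natural in $M$, and it respects the action because $\rho_{FM}=F\rho_M$.
\end{proof}

\begin{proposition}\label{prop-quot}
The functor $t$ restricts to a full and dense morphism $\inj(C)\to\inj(D)$. If $J$ embeds into some $I\in\inj(C)$ with $t(I)=0$, then the kernel of this morphism consists of the morphisms which factor through some $FI$.
\end{proposition}

\begin{proof}
Since $t(FC)=FD$, the functor $t$ preserves injectives. Let $Q,Q'\in\inj(C)$. Any morphism $t(Q)\to t(Q')\subseteq Q'$ extends to $Q$, so $t$ is full.

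Let $E\in\inj(D)$, and let $\widehat E$ be its injective hull in $\comod(C)$. The inclusion $E=t(E)\subseteq t(\widehat E)$ splits in $\comod(D)$. As $E$ is essential in $\widehat E$, the complement is zero. So $t$ is dense.

Suppose that $f\colon Q\to Q'$ vanishes on $t(Q)$. By Lemma \ref{lem-t}(ii), $Q/t(Q)$ embeds into some $FI$, so $f$ factors through $FI$ by injectivity of $Q'$. The converse holds because $t(FI)=Ft(I)=0$.
\end{proof}

\subsection{Cotensoring with an injective comodule}

\begin{lemma}\label{lem-ff}
Let $I\in\inj(C)$ and $A=[I,I]$. Then $\Theta=-\square_AI$ restricts to a fully faithful morphism $\inj(A)\to\inj(C)$, and $\Theta(FA)\cong FI$ for all $F$.
\end{lemma}

\begin{proof}
The morphism $F\lambda$ induces an isomorphism $FI\to\Theta(FA)$, with inverse induced by $F\varepsilon_AI$. In particular, $\Theta$ preserves injectives. Under these isomorphisms, $\Theta$ sends $f\in\Hom_A(A,GA)$ to $(G\varepsilon_A\circ f)I\circ\lambda$. This map is the composite of the bijections \eqref{eq-cofree}, for $A$, and \eqref{eq-hom}. Being a morphism of $2$-representations, $\Theta$ commutes with the bijections \eqref{eq-adj}. It is therefore bijective on $\Hom_A(FA,GA)\cong\Hom_A(A,F^*GA)$ for all $F$ and $G$. Passing to direct summands finishes the proof.
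\end{proof}

\section{Coidempotent subcoalgebras and extensions}\label{sec-main}

\subsection{Coidempotent subcoalgebras}

\begin{definition}[{\cite[Definition 10]{CM}}]\label{def-coid}
A subcoalgebra $D\subseteq C$ with quotient $J$ is {\bf coidempotent} if $\sigma_J=J\pi\circ\rho_J\colon J\to JJ$ is monic, that is, if $t(J)=0$.
\end{definition}

Since $\sigma_J\circ\pi=\pi\pi\circ\mu$, it is equivalent to ask that the kernel of $\pi\pi\circ\mu\colon C\to JJ$ be $D$. This kernel is written $\mu^{-1}(CD+DC)$ in \cite{CM}; see Subsection \ref{eg-dual} for a caveat about that notation.

\subsection{The subcoalgebra of a $2$-subrepresentation}

\begin{proposition}\label{prop-D}
Let $\N$ be a full subcategory of $\inj(C)$ which is closed under finite direct sums and under the action of $\cC$. Among the subcoalgebras $B\subseteq C$ such that $t_B$ annihilates $\N$, there is one, $D$, which contains all the others. It is coidempotent, and $t_D$ annihilates a morphism in $\inj(C)$ if and only if that morphism factors through an object of $\N$.
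\end{proposition}

\begin{proof}
Among all colinear morphisms from $C$ to objects of $\N$, choose one, $g\colon C\to I$, whose kernel $D$ has minimal length. Then $J=C/D$ embeds into $I$, and
\begin{equation}\label{eq-perp}
\Hom_C(D,N)=0\quad\text{for all }N\in\N.
\end{equation}
Indeed, any $u\colon D\to N$ extends to some $h\colon C\to N$. The kernel of $(g,h)\colon C\to I\oplus N$ is $\ker u$, so $u=0$ by minimality.

Write $t=t_D$. By Lemma \ref{lem-t}(ii), $t(D)$ is the kernel of a morphism $D\to FI$, which is zero by \eqref{eq-perp}. Hence $D$ is a subcoalgebra, by Lemma \ref{lem-t}(iii).

Each $N\in\N$ is a direct summand of some $FC$, so $t(N)$ is a direct summand of $t(FC)=FD$. By \eqref{eq-adj} and \eqref{eq-perp},
$$\Hom_C(FD,N)\cong\Hom_C(D,F^*N)=0.$$
So the inclusion $t(N)\to N$ is zero, that is, $t(N)=0$. In particular, $t(J)\subseteq t(I)=0$, and $D$ is coidempotent. It also follows that $t$ annihilates every morphism which factors through an object of $\N$. The converse holds by Proposition \ref{prop-quot}, as $FI\in\N$.

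Finally, let $B$ be a subcoalgebra such that $t_B$ annihilates $\N$. Then $g$ maps $B=t_B(C)$ into $t_B(I)=0$, so $B\subseteq D$.
\end{proof}

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 20]{CM}}]\label{thm-main}
Let $C$ be a coalgebra $1$-morphism in $\ucC$.
\begin{enumerate}[$($i$)$]
\item If $D\subseteq C$ is a coidempotent subcoalgebra, $I$ is the injective hull of $J=C/D$ in $\comod(C)$, and $A=[I,I]$, then the sequence of $2$-representations
$$0\longrightarrow\inj(A)\xrightarrow{-\square_AI}\inj(C)\xrightarrow{-\square_CD}\inj(D)\longrightarrow0$$
is short exact.
\item Let $0\to\bfN\xrightarrow{\Phi}\bfM\xrightarrow{\Psi}\bfK\to0$ be short exact, and let $\bfM$ be identified with $\inj(C)$ by a given equivalence. Up to isomorphism, exactly one subcoalgebra $D\subseteq C$ is maximal subject to $\Phi(X)\square_CD=0$ for all objects $X$ of $\bfN$. This subcoalgebra is coidempotent, and $\inj(D)$ is equivalent to $\bfK$ by an equivalence which identifies $-\square_CD$ with $\Psi$.
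\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-cot}, we may replace $-\square_CD$ by $t=t_D$.

(i) By Lemma \ref{lem-t}(i), we have $J\cap t(I)=t(J)=0$. As $J$ is essential in $I$, this gives $t(I)=0$. By Proposition \ref{prop-quot}, $t$ is full and dense, and its kernel consists of the morphisms which factor through some $FI$. By Lemma \ref{lem-ff}, $-\square_AI$ is fully faithful, and its essential image contains every $FI$ and consists of direct summands of such objects. So the sequence is short exact.

(ii) Apply Proposition \ref{prop-D} to the essential image $\N$ of $\Phi$. It yields a greatest, hence unique maximal, subcoalgebra $D$ with the stated property, and shows that $D$ is coidempotent and that $\ker t=\ker\Psi$ on $\inj(C)$. Both $\Psi$ and $t$ are full and dense, the latter by Proposition \ref{prop-quot}. They thus induce equivalences of $2$-representations
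$$\bfK\xleftarrow{\ \sim\ }\inj(C)/\ker\Psi=\inj(C)/\ker t\xrightarrow{\ \sim\ }\inj(D),$$
which completes the proof.
\end{proof}

\begin{remark}
In (ii), $D$ is also the only subcoalgebra for which $-\square_CD$ has the same kernel as $\Psi$. Indeed, suppose that $t_B$ and $t_D$ have the same kernel on $\inj(C)$. Embedding $C/B$ into an injective comodule $Q$ gives a morphism $h\colon C\to Q$ with kernel $B$. Then $t_B(h)=0$, so $t_D(h)=0$, which means $D\subseteq B$. By symmetry, $B=D$.
\end{remark}

\subsection{The associated recollement}

The theorem is now proved. For completeness, we also recover \cite[Proposition 18]{CM}, from which part (i) was originally deduced. A {\bf recollement} of abelian categories consists of adjoint triples $(q,i,p)$ and $(l,e,r)$ such that $i$, $l$ and $r$ are fully faithful and the essential image of $i$ is the kernel of $e$.

\begin{corollary}
In the situation of Theorem \ref{thm-main}$($i$)$, the triples
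$$\big([D,-],\ -\square_DD,\ -\square_CD\big)\quad\text{and}\quad\big([[I,C],-],\ [I,-],\ -\square_AI\big)$$
make $\comod(D)\to\comod(C)\to\comod(A)$ a recollement.
\end{corollary}

\begin{proof}
We begin with Takeuchi's adjunction \cite{Ta}. Let $Y$ be a $B$-$C$-bicomodule, and let $c\colon M\to[Y,M]Y$ be the universal morphism. Then $[Y,M]\lambda_Y\circ c$ corresponds to a right $B$-coaction on $[Y,M]$. Let $Z$ be a $B$-comodule, and let $u\colon[Y,M]\to Z$ correspond to $\hat u\colon M\to ZY$. The two sides of the equation expressing colinearity of $u$ correspond to $\rho_ZY\circ\hat u$ and $Z\lambda_Y\circ\hat u$. Hence $[Y,-]$ is left adjoint to $-\square_BY$. Together with Lemma \ref{lem-cot}, this gives the first triple, whose middle functor is the full embedding of $\comod(D)$.

Put $e=[I,-]$. We have $\Hom_\V(e(M),F)\cong\Hom_C(M,FI)$, and $FI$ is injective. So $e$ is exact by (V1), and $e(M)=0$ if and only if all morphisms $M\to FI$ vanish. By Lemma \ref{lem-t}(ii) and $t(FI)=0$, this is equivalent to $t(M)=M$. Thus the kernel of $e$ is $\comod(D)$.

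The $A$-colinear morphism $e(XM)\to Xe(M)$ corresponding to $Xc$ is invertible for $X=F$, by \eqref{eq-adj} and its analogue in $\V$. Both sides are left exact in $X$, so it is invertible for all $X$. Exactness of $e$ now gives $e(Z\square_BY)\cong Z\square_Be(Y)$, where $B$ coacts by $e(Y)\to e(BY)\cong Be(Y)$. For $Y=C$, we obtain $e\cong-\square_C[I,C]$, which gives the second triple. For $Y=I$, we obtain an isomorphism $e(Z\square_AI)\cong Z\square_AA\cong Z$. It corresponds to the inclusion $Z\square_AI\to ZI$, so it is the counit of the adjunction. Hence the right adjoint of $e$ is fully faithful. As in any adjoint triple, so is the left adjoint.
\end{proof}

\section{Examples}\label{sec-eg}

\subsection{Dual numbers}\label{eg-dual}

As the product of $\V$ is only left exact, the sum of the subobjects $CD$ and $DC$ of $CC$ can be smaller than $\ker(\pi\pi)$. The expression $\mu^{-1}(CD+DC)$ must therefore be read as $\ker(\pi\pi\circ\mu)$, as it is in the proof of \cite[Lemma 14]{CM}.

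To see that this matters, let $\cC$ have one object, and let $\one$ be its only indecomposable $1$-morphism, with endomorphism algebra $R=\Bbbk[x]/(x^2)$. Then $\cC$ is fiat, and $\V$ is equivalent to the category of finite-dimensional $R$-modules, with $\one$ corresponding to $R$. Take $C=\one$, and let $D$ be its socle. Since $\iota J\circ\sigma_D=\pi\circ\iota=0$, this is a subcoalgebra, and the sum of the subobjects $CD$ and $DC$ is $D$. However, $J\cong D$, so $\sigma_J=0$ and $D$ is not coidempotent. The conclusion of Theorem \ref{thm-main}(i) indeed fails, because $I=\one$ and $I\square_CD\cong D\neq0$.

\subsection{A $2$-category without adjoints}

The proof of Theorem \ref{thm-main}(ii) uses (V3) only once, to show $t(N)=0$ in Proposition \ref{prop-D}. This use cannot be avoided. Replace $\cC$ by the finitary $2$-category with one object whose $1$-morphisms are the finite-dimensional vector spaces graded by the monoid $\{1,z\}$ with $z^2=z$. Properties (V1) and (V2) still hold.

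Take $C=\one$, so that $\inj(C)=\V$. The spaces concentrated in degree $z$ form a $2$-subrepresentation $\bfN$, and the quotient $\bfK$ has one indecomposable object up to isomorphism. The only subcoalgebras of $C$ are $0$ and $C$, which have zero and two indecomposable injective comodules respectively. So $\bfK$ is not equivalent to $\inj(D)$ for any subcoalgebra $D$ of $C$.

\end{document}
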